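\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}{\underline{\sigma}}
\newcommand{\us}{\overline{\sigma}}
\newcommand{\Hb}{\bar{H}}

\title{On two-scale limits for Hamilton-Jacobi equations with non-coercive Hamiltonians and a sharp criterion for homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study periodic homogenization for Hamilton-Jacobi equations whose Hamiltonian saturates at large gradients, as in a model of crystal growth. For every uniformly continuous initial datum we prove that the solutions have a uniform two-scale limit, which is the unique solution of an effective problem. We deduce a necessary and sufficient condition for homogenization. It replaces the sufficient conditions of Hamamuki, Nakayasu and Namba and settles the borderline case which they left open. We also give an error estimate, and we show that a two-scale limit exists whenever the Hamiltonian has uniform radial limits at infinity.
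\end{abstract}

\section{Introduction}

This paper concerns the behavior as $\e\to0$ of the viscosity solution $u^\e$ of
\begin{equation*}\tag{HJ$_\e$}\label{HJe}
\begin{cases}
u^\e_t+H\left(\dfrac{x}{\e},Du^\e\right)=0&\text{in }Q:=\R^N\times(0,\infty),\\
u^\e(x,0)=u_0(x)&\text{in }\R^N.
\end{cases}
\end{equation*}
The initial datum $u_0$ is uniformly continuous. The Hamiltonian is continuous on $\T^N\times\R^N$, where $\T^N=\R^N/\mathbf{Z}^N$, and it saturates at a function $\sigma\in C(\T^N)$ in the following sense:
\begin{itemize}
\item[(S1)] $H(\cdot,p)\to\sigma$ uniformly as $|p|\to\infty$,
\item[(S2)] $H(y,p)\le\sigma(y)$ for all $y\in\T^N$ and $p\in\R^N$.
\end{itemize}
No convexity is assumed. We write $\ls=\min\sigma$ and $\us=\max\sigma$. The leading example comes from the model of faceted crystal growth of Yokoyama, Giga and Rybka \cite{YGR}:
\begin{equation}\label{model}
H(y,p)=\sigma(y)m(|p|).
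\end{equation}
Here $\sigma>0$, and $m\colon[0,\infty)\to[0,1)$ is continuous, strictly increasing and tends to $1$ at infinity. We put $m_0=m(0)$.

For coercive Hamiltonians, homogenization goes back to Lions, Papanicolaou and Varadhan \cite{LPV} and Evans \cite{E}. It rests on the solvability, for each $P\in\R^N$, of the cell problem
\begin{equation*}\tag{CP}\label{CP}
H(y,P+Dv)=a\quad\text{in }\T^N.
\end{equation*}
The Hamiltonian \eqref{model}, with $m$ positive and Lipschitz continuous, was studied by Hamamuki, Nakayasu and Namba \cite{HNN}. They constructed a generalized effective Hamiltonian $\Hb_\infty$ by coercive approximation, and they proved that \eqref{CP} has a Lipschitz solution exactly for $P$ in $\mathcal{D}=\{\Hb_\infty<\ls\}$. For bounded Lipschitz data they showed that $u^\e$ converges to the solution $u$ of
\begin{equation*}\tag{HJ}\label{HJ}
u_t+\Hb_\infty(Du)=0\quad\text{in }Q,\qquad u(\cdot,0)=u_0,
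\end{equation*}
provided that
\begin{equation}\label{old}
\mathcal{D}=\R^N\qquad\text{or}\qquad m(\mathrm{Lip}[u_0])<\ls/\us.
\end{equation}
They also showed that there is no locally uniform limit if $\us m_0>\ls$. This leaves undecided the case where $\us m_0<\ls$ and \eqref{old} fails, and the case $\us m_0=\ls$, which is stated as open in \cite[Section 5]{HNN}. It also leaves the question of how $u^\e$ behaves when it does not converge.

Nakayasu \cite{N} later identified $\Hb_\infty$ with the upper critical value of \eqref{CP} and gave minimax formulas for it. Giga, Liu and Mitake \cite{GLM1,GLM2} had found, in their work on large time behavior, that the growth rate for such equations is constant only on part of the space. For other non-coercive problems, homogenization is proved in \cite{B,BT}, and weak limits for fronts with a sign changing velocity are found in \cite{CLS}. Growth rates depending on the position in the cell were recently reported for the strain $G$-equation \cite{Ca}. Non-constant ergodic limits are known to exist for nonexpansive control problems \cite{QR} and under a radial monotonicity condition \cite{CQ}, which \eqref{model} satisfies at $P=0$. They need not exist in general \cite{Z}. To our knowledge the three questions above have remained open.

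We answer them as follows. Our first main result (Theorem \ref{thm:two}) is that, with no assumption beyond (S1)--(S2),
\[
\sup_{\R^N\times[0,T]}\left|u^\e(x,t)-U\left(x,t,\frac{x}{\e}\right)\right|\to0\quad\text{for every }T>0,
\]
where $U$ is the unique solution of an effective problem on $Q\times\T^N$. The second (Theorem \ref{thm:iff}) is that $u^\e$ itself converges \emph{if and only if}
\begin{equation}\label{crit}
\Hb_\infty(Du_0)\le\ls\quad\text{in $\R^N$ in the viscosity sense.}
\end{equation}
If \eqref{crit} holds, the convergence is uniform and the limit solves \eqref{HJ}. If it fails, no subsequence converges even in $L^1_{\mathrm{loc}}$.

Homogenization is thus governed by the set
\[
\mathcal{C}:=\{P\in\R^N\mid\Hb_\infty(P)\le\ls\},
\]
which can be much larger than the closure of $\mathcal{D}$. For \eqref{model} we compute $\mathcal{C}$ in every dimension (Proposition \ref{prop:loop}). It follows that homogenization holds for all initial data if and only if $\us m_0\le\ls$ and no loop in $\{\sigma>\ls\}$ winds around the torus. For $N=1$ the condition is simply $\us m_0\le\ls$. We also find the vanishing discount limit of the cell problem for every $P$ (Theorem \ref{thm:cell}) and estimate the error in the two-scale convergence (Theorem \ref{thm:rate}).

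In terms of the crystal, the surface above $y$ cannot move faster than the supply $\sigma(y)$. When \eqref{crit} fails, poorly supplied points fall behind and the surface splits, inside each cell, into facets separated by steep walls. The walls remember the past. As a result, $U$ does not in general solve any equation $U_t+F(y,D_xU)=0$ with $F$ independent of the datum (Example \ref{ex:memory}).

Section 2 introduces effective Hamiltonians attached to compact subsets of the torus. Section 3 treats the cell problem, and Section 4 gives the representation of $\mathcal{C}$. The main theorems are stated and proved in Section 5. In Section 6 we go beyond (S1)--(S2).

\section{Preliminaries}

We assume (S1)--(S2) up to the end of Section 5. Then $H$ is bounded and uniformly continuous. We let $M=\sup|H|$, and we let $\omega$ and $\omega_0$ be non-decreasing moduli of continuity of $H$ and $u_0$.

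Differential inequalities are meant in the viscosity sense, and we use the following standard facts; see \cite{BC,CIL}. For a bounded, uniformly continuous Hamiltonian, the Cauchy problem has a solution which is uniformly continuous on each strip $\R^N\times[0,T]$, and the comparison principle holds in this class. The semidifferentials $D^\pm v$ of a continuous function are non-empty on dense sets. A continuous subsolution of $|Dv|\le R$ in a ball is $R$-Lipschitz there.

\begin{lemma}[Local comparison]\label{lem:loc}
Let $G$ be uniformly continuous on $\T^N\times\R^N$ and let $O\subset\T^N$ be open and non-empty. Let $v,w\in C(\overline{O})$ satisfy $G(y,Dv)\le a$ and $G(y,Dw)\ge b$ in $O$. If $\max_{\overline{O}}(v-w)$ is not attained on $\partial O$, then $b\le a$.
\end{lemma}

\begin{proof}
For small $\alpha>0$, a maximum point $(y,z)$ of $v(y)-w(z)-|y-z|^2/2\alpha$ lies in $O\times O$, and $|y-z|\to0$ as $\alpha\to0$. With $p=(y-z)/\alpha$ we get $b-a\le G(z,p)-G(y,p)\to0$.
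\end{proof}

For a non-empty compact set $K\subset\T^N$ we define
\[
\Hb_K(P):=\inf\left\{a\in\R\ \middle|\
\begin{array}{l}H(y,P+Dv)\le a\text{ in }O\text{ for some}\\ \text{open }O\supset K\text{ and some }v\in C(O)\end{array}\right\}.
\]
This is an analogue of the effective Hamiltonian of a perforated domain; see, e.g., \cite{HT}. Following \cite{HNN}, we let $\Hb_\infty=\lim_n\Hb_n$, where $\Hb_n$ is the effective Hamiltonian of the coercive Hamiltonian $H_n=\max\{H,|p|-n\}$. The last assertion of the next lemma is essentially contained in \cite{N}.

\begin{lemma}\label{lem:HK}
$\Hb_K$ is non-decreasing in $K$ and satisfies $|\Hb_K|\le M$ and $|\Hb_K(P)-\Hb_K(P')|\le\omega(|P-P'|)$. Moreover, $\Hb_{\T^N}=\Hb_\infty$.
\end{lemma}

\begin{proof}
Only the last assertion needs a proof. A corrector for $H_n$ is a subsolution for $H$, so $\Hb_{\T^N}\le\Hb_n$. Conversely, let $H(y,P+Dv)\le a$ in $\T^N$ and let $\eta>0$. A suitable sup-convolution of $v$ is a Lipschitz subsolution at the level $a+\eta$. It is then also one for $H_n$ if $n$ is large, and Lemma \ref{lem:loc} gives $\Hb_n(P)\le a+\eta$.
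\end{proof}

\section{The cell problem}

For $P\in\R^N$ and $\delta>0$ let $v_\delta\in C(\T^N)$ be the solution of
\[
\delta v_\delta+H(y,P+Dv_\delta)=0\quad\text{in }\T^N.
\]
If \eqref{CP} is solvable, then $-\delta v_\delta$ tends to the critical value. The following theorem covers all $P$.

\begin{theorem}[Vanishing discount limit]\label{thm:cell}
As $\delta\to0$, the functions $-\delta v_\delta$ converge uniformly to
\[
\Lambda(y,P):=\max_K\min\left\{\Hb_K(P),\ \min_K\sigma\right\},
\]
where $K$ ranges over the compact connected sets containing $y$. Moreover,
\begin{equation}\label{maxmin}
\max_y\Lambda(y,P)=\Hb_\infty(P),\qquad\min_y\Lambda(y,P)=\min\{\Hb_\infty(P),\ls\}.
\end{equation}
In particular, the limit is constant if and only if $P\in\mathcal{C}$.
\end{theorem}

\begin{proof}
By comparison, $|\delta v_\delta|\le M$ and $\delta v_\delta$ has the modulus $\omega$. Let $\lambda$ be the uniform limit of $-\delta v_\delta$ along some sequence. The equation for $v_\delta$ shows that
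\begin{itemize}
\item[(a)] $\lambda\le\sigma$, by (S2);
\item[(b)] $\lambda$ is locally constant in $\{\lambda<\sigma\}$, since there (S1) bounds $|Dv_\delta|$ locally, independently of small $\delta$ in the sequence;
\item[(c)] $\Hb_K(P)\le\max_K\lambda$ for every $K$.
\end{itemize}
Fix $y$ and put $c=\lambda(y)$. Let $K\ni y$ be compact and connected. If $c<\min_K\sigma$, then $K\cap\{\lambda=c\}$ is open and closed in $K$ by (b). Thus $\lambda=c$ on $K$, and $\Hb_K(P)\le c$ by (c). In any case, $\min\{\Hb_K(P),\min_K\sigma\}\le c$.

We show that equality holds when $K$ is the component of $F=\{\lambda\ge c\}$ containing $y$. By (a), $\min_K\sigma\ge c$. Let $H(\cdot,P+Dv)\le a$ in an open set $O\supset K$, and let $\eta>0$. The component $K$ is the intersection of the relatively open and closed subsets of the compact set $F$ which contain it. Hence there is an open set $O'\supset K$ with $\overline{O'}\subset O$ and $\lambda<c$ on $\partial O'$. Intersecting $O'$ with $\{\lambda>c-\eta\}$, we may also assume that $\lambda>c-\eta$ in $O'$. Since $\delta(v-v_\delta)\to\lambda$ uniformly on $\overline{O'}$, Lemma \ref{lem:loc} applies to $v$ and $v_\delta$ for small $\delta$ and gives $c-2\eta\le a$. Therefore $\Hb_K(P)\ge c$.

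This proves $\lambda=\Lambda(\cdot,P)$, and so the whole family converges. By the formula for $\Lambda$,
\[
\min\{\Hb_\infty(P),\ls\}\le\Lambda(y,P)\le\min\{\Hb_\infty(P),\sigma(y)\}.
\]
Together with (c) for $K=\T^N$, this yields \eqref{maxmin}.
\end{proof}

\section{The cell problem for the crystal growth model}

In this section $H$ is given by \eqref{model}. A \emph{loop} is a Lipschitz map $\gamma\colon[0,1]\to\T^N$ with $\gamma(0)=\gamma(1)$, and its winding vector is $[\gamma]=\int_0^1\dot\gamma\in\mathbf{Z}^N$. For $a\ge\us m_0$ we put
\[
\ell_a(y)=m^{-1}(a/\sigma(y))\quad\text{on }\{\sigma>a\}.
\]
We adapt the metric description of subsolutions known in the coercive case \cite{FS}.

\begin{proposition}\label{prop:loop}
We have $\Hb_\infty(P)\le a$ if and only if $a\ge\us m_0$ and
\begin{equation}\label{loop}
P\cdot[\gamma]\le\int_0^1\ell_a(\gamma)|\dot\gamma|\quad\text{for every loop $\gamma$ in }\{\sigma>a\}.
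\end{equation}
\end{proposition}

\begin{proof}
Let $\Hb_\infty(P)\le a$. For every $b>a$ there is $v\in C(\T^N)$ with $H(y,P+Dv)\le b$. Hence $\sigma m_0\le b$ on a dense set, and so $\us m_0\le a$. Let $\gamma$ be a loop in $\{\sigma>a\}$ and take $b<\min_\gamma\sigma$. Then $|P+Dv|\le\ell_b$ near $\gamma$. Integrating along $\gamma$ and letting $b\downarrow a$, we obtain \eqref{loop}.

For the converse, choose a base point in each component of $\{\sigma>a\}$ and set
\[
v(y)=\inf_\gamma\int_0^1\left(\ell_a(\gamma)|\dot\gamma|-P\cdot\dot\gamma\right),
\]
where $\gamma$ runs over the Lipschitz paths in $\{\sigma>a\}$ from a base point to $y$. Closing these paths by one fixed path, we see from \eqref{loop} that $v$ is finite. Appending short segments, we see that $v$ is locally Lipschitz and $|P+Dv|\le\ell_a$.

Given $b>a$, take $\chi\in C_c^\infty(\{\sigma>a\})$ equal to $1$ near $\{\sigma\ge b\}$. Then $H(y,P+D(\chi v))\le b$ in $\T^N$, because this inequality is automatic where $\sigma<b$. Hence $\Hb_\infty(P)\le a$.
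\end{proof}

Taking $a=\ls$, we obtain

\begin{corollary}\label{cor:C}
The set $\mathcal{C}$ is closed and convex. It is non-empty if and only if $\us m_0\le\ls$. It equals $\R^N$ if and only if
\begin{equation}\label{all}
\us m_0\le\ls\quad\text{and}\quad[\gamma]=0\text{ for every loop $\gamma$ in }\{\sigma>\ls\}.
\end{equation}
\end{corollary}

If $N=1$, the condition on loops always holds, since $\{\sigma>\ls\}$ is a proper subset of the circle. Thus $\mathcal{C}=\R$ whenever $\us m_0\le\ls$. By contrast, $\mathcal{D}$ may then be bounded, and it is empty if $\us m_0=\ls$; see \cite[Section 4]{HNN}.

\section{The homogenization problem}

\subsection{Main results}

We write $X=(x,t)$, and $\nabla\phi=(D\phi,\phi_t)$ for functions of $X$. Let $\mathcal{U}$ be the class of functions $U(x,t,y)$ on $\overline{Q}\times\T^N$ which are uniformly continuous on $\{t\le T\}$ for every $T$. Formally, the effective problem is
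\begin{equation*}\tag{EP}\label{EP}
\begin{cases}
\min\{U_t+\sigma(y),|D_yU|\}=0&\text{in }Q\times\T^N,\\
U_t+\Hb_K(D_xU)=0&\text{on each facet $K$ of }U(x,t,\cdot).
\end{cases}
\end{equation*}
In the precise definition, $B\subset Q$ is any closed ball, $X_0$ is its center, $\phi\in C^1(Q)$, and $K\subset\T^N$ is any non-empty compact set.

\begin{definition}
A function $U\in\mathcal{U}$ is a \emph{subsolution} of \eqref{EP} if
\begin{itemize}
\item[(E1)] $\min\{U_t+\sigma(y),|D_yU|\}\le0$ in $Q\times\T^N$;
\item[(E2)] $\phi_t+\Hb_K(D\phi)\le0$ at $X_0$ whenever $X_0$ maximizes $U(\cdot,y)-\phi$ over $B$ for every $y\in K$.
\end{itemize}
It is a \emph{supersolution} if
\begin{itemize}
\item[(E3)] $U(x,t,y)+\sigma(y)t$ is non-decreasing in $t$;
\item[(E4)] $\phi_t+\Hb_K(D\phi)\ge0$ at $X_0$ whenever, for some open $O\supset K$, the set of minimum points of $U-\phi$ over $B\times O$ is exactly $\{X_0\}\times K$.
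\end{itemize}
It is a \emph{solution} if it is both.
\end{definition}

\begin{theorem}[Two-scale limit]\label{thm:two}
For every uniformly continuous $u_0$, the problem \eqref{EP} has a unique solution $U$ with $U(x,0,y)=u_0(x)$. For every $T>0$,
\[
\lim_{\e\to0}\ \sup_{\R^N\times[0,T]}\left|u^\e(x,t)-U\left(x,t,\frac x\e\right)\right|=0.
\]
\end{theorem}

In particular, the half-relaxed limits of $u^\e$ are $\max_yU$ and $\min_yU$, and $u^\e$ always converges in the sense of distributions, to $\int_{\T^N}U\,dy$.

\begin{theorem}[Criterion for homogenization]\label{thm:iff}
For every uniformly continuous $u_0$ and every $T>0$, the following are equivalent:
\begin{itemize}
\item[(1)] $u^\e$ converges uniformly in $\R^N\times[0,T]$ to the solution of \eqref{HJ};
\item[(2)] $u^{\e_k}$ converges in $L^1_{\mathrm{loc}}(\R^N\times(0,T))$ for some sequence $\e_k\to0$;
\item[(3)] $U$ does not depend on $y$ for $t\le T$;
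\item[(4)] $\Hb_\infty(Du_0)\le\ls$ in $\R^N$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:model}
Let $H$ be given by \eqref{model}. Homogenization holds for some initial datum if and only if $\us m_0\le\ls$, and for all initial data if and only if \eqref{all} holds. For a Lipschitz datum it holds if and only if $Du_0\in\mathcal{C}$ almost everywhere.
\end{corollary}

This follows from Corollary \ref{cor:C}. For the last assertion one mollifies $u_0$ and uses that $\mathcal{C}$ is closed and convex.

\begin{remark}
Both alternatives occur in the borderline case $\us m_0=\ls$. If $N=1$, then $\Hb_\infty\equiv\ls$, and $u^\e\to u_0-\ls t$ for every $u_0$. If $N=2$ and $\sigma$ depends only on the second coordinate, then $\ell_{\ls}$ vanishes on a horizontal circle, and so $\mathcal{C}\subset\{0\}\times\R$. Homogenization then fails for every Lipschitz datum which depends on the first coordinate.
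\end{remark}

For the error estimate we measure the speed of saturation by
\[
\mu(R):=\sup\{\sigma(y)-H(y,p)\mid y\in\T^N,\ |p|\ge R\}.
\]

\begin{theorem}[Error estimate]\label{thm:rate}
Assume that $H$ and $u_0$ are Lipschitz continuous. For every $T>0$ there is $C>0$ such that, for all $\e>0$ and $R\ge1$,
\[
\sup_{\R^N\times[0,T]}\left|u^\e(x,t)-U\left(x,t,\frac x\e\right)\right|\le C\left(\mu(R)+(\e R)^{1/(3N)}\right).
\]
\end{theorem}

\subsection{Separation of the slow and fast variables}\label{sec:sep}

In this subsection we use only that $H$ is bounded and uniformly continuous. We first regard \eqref{HJe} as a singular perturbation problem, as in \cite{AB}. For $\xi\in\T^N$ let $u^{\e,\xi}$ solve \eqref{HJe} with $x/\e$ replaced by $\xi+x/\e$, and define the \emph{lifted solution}
\[
U^\e(x,t,y):=u^{\e,\,y-x/\e}(x,t).
\]
Then $u^\e(x,t)=U^\e(x,t,x/\e)$. The function $u^{\e,\xi-h/\e}(\cdot+h,\cdot)$ solves the same equation as $u^{\e,\xi}$. Hence the comparison principle gives
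\begin{equation}\label{equi}
|U^\e(x,t,y)-U^\e(x',t',y')|\le\omega_0(|x-x'|)+M|t-t'|+T\omega(|y-y'|)
\end{equation}
for $t,t'\le T$. Restricting test functions to $\{y=\xi+x/\e\}$, we find that
\begin{equation}\label{lift}
U^\e_t+H\left(y,D_xU^\e+\e^{-1}D_yU^\e\right)=0\quad\text{in }Q\times\T^N.
\end{equation}

Since correctors may not exist, we extract substitutes for them from $U^\e$ by the familiar device of partial maximization.

\begin{lemma}\label{lem:freeze}
Let $B\subset Q$ be a closed ball, $\phi\in C^1(Q)$ and
\[
v(y)=\e^{-1}\max_{X\in B}\,(U^\e(X,y)-\phi(X)).
\]
Assume that for each $y$ in an open set $O$ the maximum is attained at an interior point $X$ with $|\nabla\phi(X)-(P,-a)|\le\rho$. Then
\[
H(y,P+Dv)\le a+\rho+\omega(\rho)\quad\text{in }O.
\]
With minima in place of maxima, $H(y,P+Dv)\ge a-\rho-\omega(\rho)$ in $O$.
\end{lemma}

\begin{proof}
If $v-\zeta$ has a local maximum at $y\in O$, then $U^\e-\phi-\e\zeta$ has one at $(X,y)$. By \eqref{lift}, $\phi_t(X)+H(y,D\phi(X)+D\zeta(y))\le0$. The other case is symmetric.
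\end{proof}

\begin{remark}\label{rem:freeze}
Let lifted solutions with parameters $\e_k$ converge to $U$ uniformly on $B\times\T^N$. Assume that the center $X_0$ is the only maximum (resp.\ minimum) point of $U(\cdot,y)-\phi$ in $B$ for each $y$ in a compact set $K$. By compactness, for every $\rho>0$ there is an open set $O\supset K$ in which the lemma applies for all large $k$, with $(P,-a)=\nabla\phi(X_0)$.
\end{remark}

Next we double the slow variables only.

\begin{lemma}\label{lem:sep}
Let $V,W\in\mathcal{U}$ with $V\le W$ at $t=0$. Assume that $\theta:=(V-W)(x_*,t_*,y_*)>0$ at a point with $t_*\le T$, and put $\eta=\theta/(2T)$. For every small $\alpha\in(0,1]$ there are closed balls $B_1,B_2\subset Q$, with centers $X_i=(x_i,t_i)$, and quadratic polynomials $\phi,\psi$ such that the functions
\[
f(y)=\max_{B_1}(V(\cdot,y)-\phi),\qquad g(y)=\min_{B_2}(W(\cdot,y)-\psi)
\]
have the following properties.
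\begin{itemize}
\item[(1)] If $X$ realizes $f(y)$ and $X'$ realizes $g(y)$, then
\[
|X-X_1|^2+|X'-X_2|^2\le\alpha(g-f)(y).
\]
In particular, $f\le g$.
\item[(2)] $Y:=\{f=g\}$ is non-empty, and $V(X_1,y)>W(X_2,y)$ for $y\in Y$.
\item[(3)] Write $\nabla\phi(X_1)=(P_1,-a)$ and $\nabla\psi(X_2)=(P_2,-b)$. Then $b\ge a+\eta$ and $|P_1-P_2|\le\alpha$. Also, $|X_1-X_2|\to0$ as $\alpha\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
We work with $t,t'\in[0,T+2]$. By uniform continuity there is $A>0$ such that $V(X,y)-W(X',y)\le A+|X-X'|^2/4$. Put
\[
\Theta(X,X')=\frac{|X-X'|^2}{2\alpha}+\alpha\left(\sqrt{1+|x-x_*|^2}-1\right)+\eta t+A(t-T)_+^2.
\]
The function $\Phi=V(X,y)-W(X',y)-\Theta(X,X')$ attains its maximum at some $(X_1,X_2,y_1)$, and $\max\Phi\ge\theta/2$. It follows that $t_1<T+1$, $|X_1-X_2|^2\le4A\alpha$ and
\begin{equation}\label{gap}
V(X_1,y_1)-W(X_2,y_1)\ge\theta/2.
\end{equation}
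Since $V\le W$ at $t=0$, we have $0<t_1,t_2<T+2$ for small $\alpha$. This is the only smallness we need. Let $B_i$ be any closed balls in $\{0<t<T+2\}$ centered at $X_i$.

Let $\Gamma=(A+3)/\alpha$. With $\Theta$ and its derivatives evaluated at $(X_1,X_2)$, define
\begin{align*}
\phi(X)&=\max\Phi+\Theta+\nabla_X\Theta\cdot(X-X_1)+\Gamma|X-X_1|^2,\\
\psi(X')&=-\nabla_{X'}\Theta\cdot(X'-X_2)-\Gamma|X'-X_2|^2.
\end{align*}
Then (3) holds. The gradient of $\Theta$ is Lipschitz with constant $2/\alpha+\alpha+2A\le2(\Gamma-1/\alpha)$. Hence Taylor's formula gives
\[
\bigl(W(X',y)-\psi(X')\bigr)-\bigl(V(X,y)-\phi(X)\bigr)\ge\frac{|X-X_1|^2+|X'-X_2|^2}{\alpha},
\]
and both sides vanish at $(X_1,X_2,y_1)$. This proves (1) and $y_1\in Y$. For $y\in Y$ we have $V(X_1,y)-W(X_2,y)=\phi(X_1)-\psi(X_2)>0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:two}}

\begin{proposition}[Comparison principle for \eqref{EP}]\label{prop:comp}
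Let $V$ be a subsolution and $W$ a supersolution of \eqref{EP}. If $V\le W$ at $t=0$, then $V\le W$.
\end{proposition}

\begin{proof}
Suppose not, and apply Lemma \ref{lem:sep} with $\omega(\alpha)<\eta$. The main point is that $f$ is locally constant near $Y$.

For $y\in Y$ the function $W(\cdot,y)-\psi$ has a minimum at $X_2$. So (E3) gives $\sigma(y)\ge b\ge a+\eta$, that is, $\phi_t(X_1)+\sigma(y)\ge\eta$. By Lemma \ref{lem:sep} (1), there is an open set $O_0\supset Y$ such that, for $y\in O_0$, every point $X$ realizing $f(y)$ is interior to $B_1$ and satisfies $\phi_t(X)+\sigma(y)>0$. If $f-\zeta$ has a local maximum at $y\in O_0$, then $V-\phi-\zeta$ has one at $(X,y)$, and (E1) forces $D\zeta(y)=0$. Thus $|Df|\le0$ in $O_0$, and $f$ is locally constant there.

Fix $y_0\in Y$ and put
\[
O=O_0\cap\{f=f(y_0)\},\qquad K=Y\cap\{f=f(y_0)\}=Y\cap O.
\]
Then $O$ is open and $K$ is compact. On $B_2\times O$ we have $W-\psi\ge g\ge f=f(y_0)$, and $W-\psi=f(y_0)$ exactly on $\{X_2\}\times K$. Hence (E4) gives $\Hb_K(P_2)\ge b$. On the other hand, $X_1$ realizes $f(y)$ for all $y\in K$, so (E2) gives $\Hb_K(P_1)\le a$. By Lemma \ref{lem:HK} we obtain $\eta\le b-a\le\omega(\alpha)$, a contradiction.
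\end{proof}

\begin{proposition}[Stability]\label{prop:stab}
Let $U_k$ be lifted solutions with parameters $\e_k\to0$, whose initial data have the common modulus $\omega_0$. If $U_k\to U$ locally uniformly, then $U$ is a solution of \eqref{EP}.
\end{proposition}

\begin{proof}
By \eqref{equi}, $U\in\mathcal{U}$.

(E1) Let $U-\Psi$ have a strict local maximum at a point where $D_y\Psi\ne0$. At nearby maximum points of $U_k-\Psi$ we have $|D_x\Psi+\e_k^{-1}D_y\Psi|\to\infty$. By \eqref{lift} and (S1), $\Psi_t+\sigma\le0$ at the given point.

(E2) Adding $|X-X_0|^2$ to $\phi$, we make the maxima strict. Let $(P,-a)=\nabla\phi(X_0)$. By Remark \ref{rem:freeze}, for every $\rho>0$ there is a continuous $v$ with $H(y,P+Dv)\le a+\rho+\omega(\rho)$ near $K$. Hence $\Hb_K(P)\le a$.

(E3) By (S2), the function $u^{\e,\xi}(x,s)-\sigma(\xi+x/\e)(t-s)$ is a subsolution for $t>s$ of the equation for $u^{\e,\xi}$. By comparison, (E3) holds for every lifted solution, and so for $U$.

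(E4) We use a form of the perturbed test function method \cite{E}. Let $(P,-a)=\nabla\phi(X_0)$ and $\rho>0$, and let $v$ be continuous with $H(y,P+Dv)\le c$ near $K$. Put $w_k(y)=\e_k^{-1}\min_B(U_k(\cdot,y)-\phi)$. By Remark \ref{rem:freeze}, there is an open set $O'\supset K$ such that
\[
H(y,P+Dw_k)\ge a-\rho-\omega(\rho)\quad\text{in }O'
\]
for large $k$. We may assume that $\overline{O'}$ lies in $O$ and in the domain of $v$. On $\overline{O'}$, the functions $\e_k(v-w_k)$ converge uniformly to $-\min_B(U(\cdot,y)-\phi)$, whose maximum is attained only on $K$. Hence Lemma \ref{lem:loc} applies for large $k$ and gives $a-\rho-\omega(\rho)\le c$. Therefore $\Hb_K(P)\ge a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By \eqref{equi}, the Ascoli-Arzel\`a theorem and the two propositions, \eqref{EP} has a unique solution $U$ with datum $u_0$, and $U^\e\to U$ locally uniformly. It remains to see that the convergence is uniform on $\{t\le T\}$.

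If it is not, there are $\theta>0$, $\e_k,\e'_k\to0$ and points $(x_k,t_k,y_k)$, $t_k\le T$, at which $|U^{\e_k}-U^{\e'_k}|\ge\theta$. Translate both functions by $x_k$ in the variable $x$ and subtract $u_0(x_k)$. The results are lifted solutions with the datum $u_0(\cdot+x_k)-u_0(x_k)$. Along a subsequence they converge to two different solutions of \eqref{EP} with the same initial datum. This contradicts Proposition \ref{prop:comp}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:iff}}

Clearly (1) implies (2).

(2)$\Rightarrow$(3). Let $w$ be the limit. The functions $u^{\e_k}$ are locally uniformly bounded, so $(u^{\e_k})^2\to w^2$ in $L^1_{\mathrm{loc}}$ as well. Computing the weak limits by Theorem \ref{thm:two}, we get $w=\int U\,dy$ and $w^2=\int U^2\,dy$ almost everywhere. So $U(x,t,\cdot)$ has zero variance, and (3) follows by continuity.

(3)$\Rightarrow$(4). Write $U=w(x,t)$ for $t\le T$. Let $w-\phi$ have a local maximum at a point of $\R^N\times(0,T)$. At this point, (E2) with $K=\T^N$ gives $\phi_t+\Hb_\infty(D\phi)\le0$, and (E3) at a minimum point of $\sigma$ gives $\phi_t\ge-\ls$. Thus $\Hb_\infty(Dw)\le\ls$ in $\R^N\times(0,T)$. The functions $w(x,st)$, $0<s<1$, satisfy the same inequality and converge uniformly to $u_0(x)$ as $s\to0$. This yields (4).

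(4)$\Rightarrow$(1). Let $u$ solve \eqref{HJ}. By Theorem \ref{thm:two} it suffices to check that $u$, regarded as a function independent of $y$, solves \eqref{EP}. Condition (E1) is trivial, and (E2) follows from $\Hb_K\le\Hb_\infty$. In (E4) we must have $K=O$. This set is open and compact, so it is $\T^N$, and (E4) is the supersolution property of $u$. Finally, by (4), $u_0-\ls t$ is a subsolution of \eqref{HJ}. Hence $u(\cdot,h)\ge u_0-\ls h$ for $h>0$, and a second comparison gives $u(x,t+h)\ge u(x,t)-\ls h$. This implies (E3). \qed

\subsection{The proof of Theorem \ref{thm:rate}}

We quantify the doubling argument, in the spirit of \cite{CDI}. Let $L\ge1$ be a Lipschitz constant for $H$ and, on $\{t\le T+2\}$, for all $U^\e$; see \eqref{equi}. Below, $C$ and the small constant $\kappa$ depend only on $L$, $M$, $N$ and $T$.

Let $V=U^{\e_1}$ and $W=U^{\e_2}$ with $\e_1,\e_2\le\e$, and let $\theta>0$ be a value of $V-W$ on $\{t\le T\}$. It suffices to prove that
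\begin{equation}\label{goal}
\theta\le C\left(\mu(R)+(\e R)^{1/(3N)}\right),
\end{equation}
for we may then send either of $\e_1,\e_2$ to $0$.

Step 1. We have $\theta\le2MT$. We use the construction of Lemma \ref{lem:sep} with $A=2M(T+2)+L^2$ and $\alpha=\kappa\theta$. From $\Phi(X_1,X_2,y_1)\ge\Phi(X_1,X_1,y_1)$ we get $|X_1-X_2|\le2L\alpha$, and hence $|P_1|\le2L+1$. By \eqref{gap},
\[
\theta/2\le2L^2\alpha+2M\min\{t_1,t_2\}.
\]
So, for small $\kappa$, this $\alpha$ is admissible and $B_1,B_2$ can be taken of radius $\alpha$.

Put $\tau=\alpha^3$ and $O=\{g-f<\tau\}$. For $y\in O$, the points realizing $f(y)$ and $g(y)$ are at distance less than $\alpha^2$ from the centers. Hence Lemma \ref{lem:freeze} applies to $v=f/\e_1$ and $w=g/\e_2$ with $\rho=2\Gamma\alpha^2=2(A+3)\alpha$. Since $\alpha=2T\kappa\eta$, we obtain for small $\kappa$
\begin{equation}\label{vw}
H(y,P_1+Dv)\le a+\frac\eta4,\qquad H(y,P_1+Dw)\ge a+\frac{3\eta}4\qquad\text{in }O.
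\end{equation}

Step 2. If $\mu(R)\ge\eta/2$, then \eqref{goal} holds, so we assume $\mu(R)<\eta/2$. The second inequality in \eqref{vw} and (S2) give $\sigma\ge a+3\eta/4$ in $O$. The first then gives $|P_1+Dv|\le R$, and so $|Dv|\le CR$ in $O$.

Let $O'$ be the component of $\{g-f<\tau/2\}$ containing $y_1\in Y$, and let $r=\tau/(8L)$. Since $g-f$ is $2L$-Lipschitz, the open balls of radius $r$ centered in $\overline{O'}$ lie in $O$. The connected set $\overline{O'}$ is covered by at most $Cr^{-N}$ of them. Hence the oscillation of $v$ on $\overline{O'}$ is at most $CR\tau^{1-N}$.

By \eqref{vw} and Lemma \ref{lem:loc}, there is $z\in\partial O'$ with $(w-v)(z)\le(w-v)(y_1)$. Since $g-f=\e_2(w-v)+(\e_2-\e_1)v$, we conclude that
\[
\frac\tau2=(g-f)(z)-(g-f)(y_1)\le\e|v(z)-v(y_1)|\le C\e R\tau^{1-N}.
\]
Thus $\theta^{3N}\le C\e R$, which proves \eqref{goal}. \qed

\begin{remark}
We do not claim that the exponent $1/(3N)$ is optimal. However, the error does depend on the speed of saturation. Take \eqref{model} with $\sigma$ and $m$ Lipschitz, $\us m_0=\ls$ and $u_0=0$, so that $U=-\ls t$. By \eqref{equi}, $|Du^\e|\le C/\e$ for $t\le1$, and hence $u^\e_t\ge-\sigma(x/\e)m(C/\e)$. Where $\sigma(x/\e)=\ls$ we get
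\[
u^\e(x,1)+\ls\ge\ls\,(1-m(C/\e)).
\]
The convergence can therefore be arbitrarily slow. If $1-m(r)$ is of order $1/\log r$, this bound and Theorem \ref{thm:rate} with $R=\e^{-1/2}$ show that the error is exactly of order $1/|\log\e|$.
\end{remark}

\subsection{A memory effect}

\begin{proposition}\label{prop:memory}
If $y$ and $z$ belong to a connected subset of $\{\sigma\ge\sigma(y)\}$, then
\[
U(x,t,y)=\max_{0\le s\le t}\{U(x,s,z)-\sigma(y)(t-s)\}.
\]
\end{proposition}

\begin{proof}
Fix $(x,t)$ and $c<\sigma(y)$. For $k\in\mathbf{N}$ define
\[
F_k(y')=\max_{(x',s)\in\overline{Q}}\left\{U(x',s,y')+cs-k|x'-x|^2-k(s-t)_+^2\right\}.
\]
Let $F_k-\zeta$ have a local maximum at $y'\in\{\sigma>c\}$, and let $(x',s)$ realize $F_k(y')$. If $s>0$, then (E1) gives $D\zeta(y')=0$. If $s=0$, the same holds because $U(x',0,\cdot)$ is constant. So $F_k$ is locally constant in $\{\sigma>c\}$, and $F_k(y)=F_k(z)$.

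Letting $k\to\infty$ and $c\uparrow\sigma(y)$, we find that $\max_{0\le s\le t}\{U(x,s,\cdot)+\sigma(y)s\}$ takes the same value at $y$ and $z$. At $y$ the maximum is attained for $s=t$, by (E3).
\end{proof}

\begin{example}\label{ex:memory}
Let $N=2$; here subscripts denote coordinates. Take \eqref{model} with $\sigma=\sigma(y_2)$ such that all sets $\{\sigma\ge c\}$ are connected, and let $u_0=u_0(x_1)$. Then $U$ is independent of $x_2$ and $y_1$. Put $h(q)=\us m(|q|)$, and let $w$ solve $w_t+h(w_{x_1})=0$ with datum $u_0$.

Since $\sigma\le\us$, comparison gives $U\ge w$. Let $K$ be a horizontal circle on which $\sigma=\us$. Integrating along $K$ as in Proposition \ref{prop:loop}, we get $\Hb_K(P)\ge h(P_1)$. So (E2) and comparison give $U\le w$ for $y\in K$. By Proposition \ref{prop:memory},
\[
U(x,t,y)=\max_{0\le s\le t}\{w(x_1,s)-\sigma(y)(t-s)\}.
\]

Now let $m$ be strictly convex on $[0,1]$ and $h(0)<\ls<h(1)$. Fix $y$ with $\sigma(y)<h(1)$ and define $q\in(0,1)$ by $\sigma(y)=qh(1)+(1-q)h(0)$. Then $h(q)<\sigma(y)$. For $u_0=qx_1$ the formula gives $U(x,t,y)=qx_1-h(q)t$. For $u_0=\min\{x_1,0\}$ we have $w=\min\{x_1-h(1)t,-h(0)t\}$, and the formula gives
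\[
U(x,t,y)=qx_1-\sigma(y)t\quad\text{for }0<x_1<(h(1)-h(0))t.
\]
At the same $y$, the same slope moves with two different speeds. Hence \eqref{EP} cannot be replaced by a family of equations $U_t+F(y,D_xU)=0$.
\end{example}

\section{Generalization}

We now drop (S1)--(S2). First let $H(y,p)$ be any bounded, uniformly continuous Hamiltonian. Let $\Hb^+=\Hb_{\T^N}$, and let $\Hb^-(P)$ be the supremum of the constants $a$ for which \eqref{CP} has a continuous supersolution. These are the upper and lower critical values of \cite{N}. Let $u^\pm$ solve \eqref{HJ} with $\Hb^\pm$ in place of $\Hb_\infty$.

\begin{proposition}
If $u^+=u^-$ for $t\le T$, then $u^\e\to u^+$ locally uniformly in $\R^N\times[0,T]$. Otherwise no sequence $u^{\e_k}$ with $\e_k\to0$ converges in $L^1_{\mathrm{loc}}(\R^N\times(0,T))$.
\end{proposition}

\begin{proof}
Let $U$ be a subsequential limit of $U^\e$. The proofs of (E2) and (E4) did not use (S1)--(S2). By (E4) with $O=\T^N$ and by $\Hb_K\le\Hb^+$, the function $\min_yU$ is a supersolution of the equation for $u^+$. So $U\ge u^+$. Passing to $-U$ and $-H(y,-p)$, we get $U\le u^-$. This proves the first assertion.

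If $u^{\e_k}$ converges in $L^1_{\mathrm{loc}}$, then a subsequential limit $U$ of $U^{\e_k}$ is independent of $y$ for $t\le T$, as in the proof of Theorem \ref{thm:iff}. Now (E2) gives $U\le u^+$ for $t\le T$, and symmetrically $U\ge u^-$. Hence $u^+=U=u^-$ there.
\end{proof}

Next we consider the equation
\begin{equation}\label{gen}
u^\e_t+H\left(x,\frac x\e,u^\e,Du^\e\right)=0\quad\text{in }Q,\qquad u^\e(\cdot,0)=u_0.
\end{equation}
The limit of $H$ at infinity may now depend on the direction, and $H$ may exceed it. In this generality we prove that the two-scale limit exists, but we do not give an effective problem for it.

\begin{theorem}\label{thm:gen}
Let $H(x,y,u,p)$ be bounded, uniformly continuous and non-decreasing in $u$. Assume that, for each $(x,u)$, the function $H(x,y,u,r\nu)$ converges as $r\to\infty$, uniformly in $y\in\T^N$ and $|\nu|=1$. Then for every uniformly continuous $u_0$ there is $U\in\mathcal{U}$ such that the solutions of \eqref{gen} satisfy $u^\e(x,t)-U(x,t,x/\e)\to0$ locally uniformly in $\overline{Q}$.
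\end{theorem}

The proof rests on a comparison between sub- and supersolutions which live on two unrelated scales.

\begin{lemma}\label{lem:scales}
Let $G$ be bounded and uniformly continuous on $\T^N\times\R^N$, and let $G(y,r\nu)\to S(y,\nu)$ as $r\to\infty$, uniformly in $y$ and $|\nu|=1$. Let $O\subset\T^N$ be open, let $a<b$, and let $v_k,w_k\in C(O)$ satisfy
\[
G(y,Dv_k)\le a,\qquad G(y,Dw_k)\ge b\qquad\text{in }O.
\]
Assume that $\e_kv_k\to f$ and $\e'_kw_k\to g$ uniformly for some positive $\e_k,\e'_k\to0$, and that $f\le g$. Then $Y=\{y\in O\mid f(y)=g(y)\}$ is not a non-empty compact set.
\end{lemma}

\begin{proof}
Suppose that it is. Write $S(y,p)=S(y,p/|p|)$ for $p\ne0$. As in the proof of (E1), we have $S(y,p)\le a$ for non-zero $p\in D^+f(y)$, and $S(z,p)\ge b$ for non-zero $p\in D^-g(z)$.

Let $\eta=(b-a)/3$, and fix $R>0$ with $|G-S|\le\eta$ for $|p|\ge R$. Let $E\subset O$ be a compact neighborhood of $Y$. Choose $\theta>0$ and $r\in(0,1/4)$ so that
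\begin{itemize}
\item $E$ contains the $r$-neighborhood of $Y$;
\item $|S(y,\cdot)-S(z,\cdot)|\le\eta$ if $|y-z|<r$;
\item $f(y)-g(z)\le-\theta$ if $y,z\in E$, $|y-z|<r$ and one of $y,z$ lies on $\partial E$.
\end{itemize}
Put $\chi(s)=rs/(r-s)$, so that $\chi'\ge1$ on $[0,r)$ and $\chi(r/2)=r$. Maxima in $(y,z)$ are taken over $y,z\in E$ with $|y-z|<r$.

Step 1. We reduce to the case $f\le0\le g$, by a device similar to the one used for level set equations in \cite{CGG}. For $\kappa>0$, the maximum of $f(y)-g(z)-\kappa\chi(|y-z|)$ is non-negative, so it is attained at interior points $y,z$ of $E$. If $y\ne z$, we obtain a non-zero $p\in D^+f(y)\cap D^-g(z)$, and hence $b\le a+\eta$, which is false. So the maximum is $0$. Letting $\kappa\to0$, we get $f(y)\le g(z)$ for all $y,z\in E$ with $|y-z|<r$.

In particular, $f\le f(y_0)\le g$ in the ball of radius $r$ around any $y_0\in Y$. We replace $Y$ by a non-empty level set of $f|_Y$ and $O$ by the open $r$-neighborhood of that set, and we subtract constants from $v_k$ and $w_k$. The hypotheses are preserved, and now $f\le0\le g$ in $O$. We choose $E$, $\theta$ and $r$ again for these data.

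Step 2. Let $(y_k,z_k)$ maximize
\[
v_k(y)-\e_k^{-1}g(z)-R\chi(|y-z|).
\]
Comparing with a point $y=z\in Y$, we find $\liminf_k(f(y_k)-g(z_k))\ge0$. So $y_k$ and $z_k$ are interior to $E$ for large $k$. If $y_k\ne z_k$, there is $p\in D^+v_k(y_k)$ with $|p|\ge R$ and $\e_kp\in D^-g(z_k)$. Then
\[
b\le S(z_k,p)\le G(y_k,p)+2\eta\le a+2\eta,
\]
which is false. Hence $y_k=z_k$, and along a subsequence $y_k\to\bar y\in Y$.

Let $O'$ be the open $r/2$-neighborhood of $Y$. Given $y\in\overline{O'}$, we compare $(y_k,y_k)$ with $(y,z)$, where $z\in Y$ is nearest to $y$. Since $g(z)=0\le g(y_k)$, we obtain
\begin{equation}\label{upper}
v_k\le v_k(y_k)+Rr\quad\text{on }\overline{O'}.
\end{equation}

Step 3. There is $\theta'>0$ such that every point of $\partial O'$ satisfies $g\ge\theta'$ or $f\le-\theta'$. Fix $j$ so large that $w_j\ge w_j(\bar y)+Rr+1$ on $\partial O'\cap\{g\ge\theta'\}$. By \eqref{upper}, on this set
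\[
v_k-w_j<(v_k-w_j)(y_k)\quad\text{for large }k.
\]
The same holds on $\partial O'\cap\{f\le-\theta'\}$, where $v_k-v_k(y_k)\to-\infty$ uniformly. Lemma \ref{lem:loc}, applied to $v_k$ and $w_j$ in $O'$, gives $b\le a$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Define $U^\e$ as in Subsection \ref{sec:sep}. It solves \eqref{lift} with $H(x,y,U^\e,\cdot)$ in place of $H(y,\cdot)$. By comparison, \eqref{equi} holds with $T\omega(|x-x'|+|y-y'|)$ as its last term. It therefore suffices to show that $V\le W$ whenever $U^{\e_k}\to V$ and $U^{\e'_k}\to W$ locally uniformly, with $\e_k,\e'_k\to0$.

Suppose not, and apply Lemma \ref{lem:sep}. Put
\[
G(y,p)=H(x_1,y,V(X_1,y),P_1+p).
\]
By uniform continuity, the radial limits of $H(x_1,\cdot)$ are uniform for bounded $u$, and so they are continuous in $(y,u,\nu)$. Thus $G$ is as in Lemma \ref{lem:scales}. By (2) and (3) of Lemma \ref{lem:sep} and the monotonicity in $u$, we can fix $\alpha$ so small that
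\[
H(x_2,y,W(X_2,y),P_2+p)\le G(y,p)+\eta/6\quad\text{for }y\in Y,\ p\in\R^N.
\]
Let
\[
v_k(y)=\frac1{\e_k}\max_{B_1}(U^{\e_k}(\cdot,y)-\phi),\qquad w_k(y)=\frac1{\e'_k}\min_{B_2}(U^{\e'_k}(\cdot,y)-\psi).
\]
For $y$ near $Y$ and $k$ large, these extrema are attained as close to $X_1$ and $X_2$ as we wish. The proof of Lemma \ref{lem:freeze} then gives
\[
G(y,Dv_k)\le a+\eta/3,\qquad G(y,Dw_k)\ge a+2\eta/3
\]
in a fixed neighborhood of $Y$ for all large $k$. Since $\e_kv_k\to f$ and $\e'_kw_k\to g$ uniformly, this contradicts Lemma \ref{lem:scales}.
\end{proof}

The assumption on radial limits cannot be omitted. A different example of non-convergence, for the discounted problem, is due to Ziliotto \cite{Z}.

\begin{example}
Let $N=1$, $u_0=0$ and $H=\sigma(y)m(|p|)$, where
\[
m(r)=2+\sin\log\log(e+r)
\]
and $\sigma$ is smooth and positive with $\us>3\ls$. Then $H$ is bounded and Lipschitz. The functions $U^\e=U^\e(t,y)$ are locally equi-Lipschitz and satisfy $-3\sigma t\le U^\e\le-\sigma t$. If the conclusion of Theorem \ref{thm:gen} held, they would converge to some $U$.

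For $j=1,3$ there are $\e_k\to0$ with $m(1/\e_k)=j$, and then $m(|q|/\e_k)\to j$ locally uniformly for $q\ne0$. At a point of differentiability with $U_y\ne0$ we would thus have both $U_t=-\sigma$ and $U_t=-3\sigma$. Hence $U$ would be independent of $y$, and $-3\ls t\le U\le-\us t$. This is impossible for $t>0$.
\end{example}

\end{document}
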